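\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Cc}{\mathcal{C}_c^{\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Irrs}{\operatorname{Irr}^{s}_{\mathrm{temp}}(G)}
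\newcommand{\tp}[1]{\,{}^{t}#1}
\newcommand{\st}{\mathrm{st}}

\title{A Gaussian proof of the spectral expression\\
for a twisted orbital integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip

Let $F$ be a $p$-adic field. In answer to a question of Chenevier and
Clozel, J.~Cohen expanded the orbital integral over the alternating
matrices in twisted $\GL_{2n}(F)$ in terms of twisted characters of
tempered symplectic representations and of the Plancherel measure of
$\SO_{2n+1}(F)$. We give a shorter proof. To compare the orbital
integral with the Dirac measure of $\SO_{2n+1}(F)$, we integrate a
function and its transfer against the same Gaussian. This replaces all
the analysis near the nilpotent cone, and it shows that the constant is
positive for every $p$.

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, with $p$
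arbitrary, $|\cdot|$ is its normalised absolute value, and $\psi$ is a
non-trivial additive character. We write $\Cc(X)$ for the space of
locally constant, compactly supported functions on $X$. We put
$G=\GL_{2n}(F)$ and $\Gt=G\theta$, where $\theta(g)={}^tg^{-1}$. We
write $H_m$ for the split group $\SO_{2m+1}(F)$, and $H=H_n$. Haar
measures on $G$ and $H$ are fixed.

The elements $a\theta$ with $a$ alternating form one conjugacy class in
$\Gt$. Let $J(\eta,\cdot)$ be its orbital integral. Chenevier and Clozel
\cite{CC} asked for a spectral expansion of this distribution, and the
main theorem of \cite{Coh} provides one:
\[
 J(\eta,f)=\lambda\int_{\Irrs}\Tr\tau^+(f)\,dm(\tau),\qquad \lambda>0 .
\]
Here $\tau$ runs over the tempered symplectic representations of $G$,
and $dm(\tau)$ is the Plancherel measure of any member of the
corresponding $L$-packet of $H$. (In \cite{Coh}, $dm$ is printed as the
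sum over the packet. It has to be read as the mean; see
Remark~\ref{rem:mean}.) We prove this formula as
Theorem~\ref{thm:main}. As in \cite{Coh}, there is a geometric step and
a spectral step.

The geometric step is the identity $J(\eta,f)=\lambda f'(1)$, where $f'$
is a transfer of $f$ to $H$. Cohen, who also refers to
\cite[Prop.~7.3]{Sha92} for it, uses semisimple descent, non-standard
transfer, and the classification and homogeneity of invariant
distributions on the nilpotent cone. He gets the sign of $\lambda$, for
large $p$, from the non-standard fundamental lemma. The other usual route
to such identities, that of \cite{Kot88}, goes through Shalika germs and
Rogawski's formula \cite{Rog}. Our argument uses none of these tools.
The functions $f$ and $f'$ have proportional integrals against functions
of the characteristic polynomial. We choose the function
\[
 \psi\Bigl(t^2\sum_y\Bigl(\frac{y-1}{y+1}\Bigr)^2\Bigr),
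\]
where $y$ runs over the eigenvalues. In Cayley coordinates it is exactly
a Gaussian on each side, and the two quadratic forms are isometric. For
large $|t|$ the two integrals reduce to $J(\eta,f)$ and $f'(1)$.

In the spectral step we choose a transfer whose traces are constant on
almost every $L$-packet, and we apply the Plancherel formula to it. This
is a rearrangement of the argument of Shahidi \cite[9.3]{Sha90} that
Cohen adapts. It needs the density of stable tempered characters, which
is admitted in \cite{Coh}; we include a short proof.

Our inputs are Weil's formula for Gaussian integrals, classical harmonic
analysis on $H$ (Theorems~\ref{thm:ell} and~\ref{thm:pw}), and Arthur's
description of the tempered $L$-packets together with the existence of
transfer (Theorem~\ref{thm:arthur}). The last input is deep, but the
packets are needed even to define $dm$. A different method is outlined
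by Beuzart-Plessis in the introduction of \cite{BP25}. It expands
$J(\eta,\cdot)$ in terms of $\gamma$-factors, using residues of
intertwining operators, and compares with the Plancherel measure of $H$
afterwards.

\section{The twisted group $\GL_{2n}$}

\subsection{The class of alternating matrices}

We identify $x\theta\in\Gt$ with the matrix $x$. Conjugation by $g\in G$
becomes $x\mapsto gx\tp g$, and the Haar measure $dx$ is
$|\det x|^{-2n}$ times an additive Haar measure. Put
\[
 N(x)=-x\tp x^{-1},\qquad\text{so that}\qquad N(gx\tp g)=gN(x)g^{-1}.
\]
Let $w$ be the antidiagonal matrix with entries $1,-1,\dots,1,-1$, and
let $\eta=w\theta$. The orbit of $w$ consists of all invertible
alternating matrices. It is closed in $\Gt$ and homeomorphic to $G/\Sp$,
where $\Sp=\Sp_{2n}(F)$ is the stabiliser of $w$.

The map $x\mapsto gx\tp g$ has determinant $(\det g)^{2n-1}$ on
alternating matrices and $(\det g)^{2n+1}$ on symmetric matrices. Hence,
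if $da$ is an additive Haar measure on alternating matrices,
$|\det a|^{1/2-n}da$ is an invariant measure on $G/\Sp$. With this
measure we set
\[
 J(\eta,f)=\int_{G/\Sp}f(gw\tp g)\,dg,\qquad f\in\Cc(\Gt).
\]

\subsection{Coordinates near this class}

The Lie algebra $\spl$ of $\Sp$ consists of the $Y$ such that $Yw$ is
symmetric. Write $c(Y)=(1+Y)(1-Y)^{-1}$ for the Cayley transform, and put
\[
 \Omega=\{x\in\Gt:\ \det(1+N(x))\neq0\}.
\]

\begin{lem}\label{lem:coord}
Every $x\in\Omega$ has the form $g(1+Y)w\tp g$ with $g\in G$ and
$Y\in\spl$. Its alternating part is then $gw\tp g$, and
$N(x)=g\,c(Y)\,g^{-1}$. There is a Haar measure $dY$ such that, for
every $f\in\Cc(\Omega)$,
\[
 \int_{\Gt}f(x)\,dx=\int_{G/\Sp}\int_{\spl}
 f\bigl(g(1+Y)w\tp g\bigr)\,|\det(1+Y)|^{-2n}\,dY\,dg ,
\]
the integrand being $0$ where $\det(1+Y)=0$.
\end{lem}

\begin{proof}
Write $x=a+s$ with $a$ alternating and $s$ symmetric. We have
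$1+N(x)=-2a\tp x^{-1}$, so $x\in\Omega$ exactly when $a$ is invertible.
In that case $a=gw\tp g$ and $s=gYw\tp g$ with $Y\in\spl$. The transpose
of $(1+Y)w$ is $-(1-Y)w$, which gives the formula for $N(x)$. Finally
\[
 |\det x|^{-2n}\,ds\,da=|\det(1+Y)|^{-2n}\,dY\cdot|\det g|^{1-2n}\,da ,
\]
and $|\det g|^{1-2n}=|\det a|^{1/2-n}$.
\end{proof}

\section{The problem of Chenevier and Clozel}

Let $\Irrs$ be the set of irreducible tempered representations of $G$
whose Langlands parameter can be conjugated into $\Sp_{2n}(\C)$. Such a
$\tau$ is self-dual and has trivial central character. Conjugation by
$\eta$ preserves the standard pinning of $G$, and $\eta^2=-1$. So $\tau$
has a unique extension $\tau^+$ to $G\rtimes\langle\theta\rangle$ for
which $\tau^+(\eta)$ fixes the standard Whittaker functional. This is
the normalisation of \cite{CC} and of \cite[\S2.2]{Art13}.

\begin{conj}[Chenevier, Clozel; see {\cite[\S3]{Coh}}]\label{conj}
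The distribution $J(\eta,\cdot)$ on $\Gt$ is the integral of the
distributions $f\mapsto\Tr\tau^+(f)$ against a positive measure on
$\Irrs$.
\end{conj}

\section{Gaussian integrals on Lie algebras}

Let $\so$ be the Lie algebra of $H$. Both $\so$ and $\spl$ have dimension
$d=2n^2+n$. Fix a Haar measure on each.

\begin{lem}\label{lem:gauss}
There are $\varepsilon\in\C^\times$ and $c_{\so},c_{\spl}>0$ with the
following property. If $\mathfrak l$ is $\so$ or $\spl$ and
$\varphi\in\Cc(\mathfrak l)$, then for all $t\in F$ with $|t|$ large
enough,
\[
 |t|^{d}\int_{\mathfrak l}\varphi(X)\,\psi\bigl(t^2\Tr(X^2)\bigr)\,dX
 =\varepsilon\,c_{\mathfrak l}\,\varphi(0).
\]
\end{lem}

\begin{proof}
Put $Q(X)=\Tr(X^2)$. For this form, $\mathfrak l$ is the orthogonal sum
of a split Cartan subalgebra, on which $Q=2(z_1^2+\dots+z_n^2)$, and of
the $n^2$ hyperbolic planes
$\mathfrak l_\alpha\oplus\mathfrak l_{-\alpha}$, with $\alpha$ a
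positive root. So $\so$ and $\spl$ are isometric and non-degenerate.

Define the Fourier transform with the bicharacter
$\psi(Q(X+Y)-Q(X)-Q(Y))$. At the cost of the factor $c_{\mathfrak l}$,
we may take $dX$ self-dual. Weil's formula \cite[Th.~2]{Wei} states that
\[
 \int\varphi(X)\,\psi(Q(X))\,dX
 =\varepsilon\int\widehat\varphi(X)\,\psi(-Q(X))\,dX ,
\]
where $\varepsilon$ has modulus $1$ and depends only on $\psi$ and the
isometry class of $Q$. Apply it to $X\mapsto\varphi(X/t)$. This gives
\[
 |t|^d\int\varphi(X)\,\psi(t^2Q(X))\,dX
 =\varepsilon\int\widehat\varphi(X)\,\psi(-t^{-2}Q(X))\,dX .
\]
For large $|t|$ we have $\psi(-t^{-2}Q(X))=1$ on the support of
$\widehat\varphi$, and the right side is $\varepsilon\varphi(0)$.
\end{proof}

\section{Endoscopy for $\SO_{2n+1}$ and twisted $\GL_{2n}$}

\subsection{Transfer and characteristic polynomials}

Let $\A\simeq F^n$ be the space of monic palindromic polynomials of
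degree $2n$. To $x\in\Gt$ and $h\in H$ we attach the elements
\[
 P_x(z)=\det(z-N(x)),\qquad P_h(z)=\det(z-h)/(z-1)
\]
of $\A$. Let $P\in\A$ be separable, with roots
$y_1^{\pm1},\dots,y_n^{\pm1}$. The fibres above $P$ in $\Gt$ and in $H$
are strongly regular stable classes, and they are matched by the norm
correspondence. Substituting $N(x)$ or $h$ for $z$ identifies the
stabiliser of any point of either fibre with the torus
\[
 U_P=\{u\in F[z]/(P):\ u(z)u(z^{-1})=1\}.
\]
(In $H$, this torus acts trivially on the line fixed by $h$.) Using one
Haar measure on $U_P$ for both sides, put
\[
 S_P(f)=\sum_x\int_{G/U_P}f(gx\tp g)\,dg,\qquad
 S_P(f')=\sum_h\int_{H/U_P}f'(ghg^{-1})\,dg .
\]
The sums run over representatives of the finitely many orbits above $P$.

The Weyl discriminant of $h$ is
$D(P)=\prod_y(1-y)\prod_{\{y,y'\}}(1-yy')$. Here $y$ runs over the roots
of $P$, and $\{y,y'\}$ over the pairs of roots with $y'\ne y^{\pm1}$.
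That of $x$ is
\begin{equation}\label{eq:disc}
 \det\bigl(1-\Ad(x\theta)\mid\mathfrak{gl}_{2n}/\Lie U_P\bigr)=2^nD(P).
\end{equation}
To see this, identify $\mathfrak{gl}_{2n}$ with $F^{2n}\otimes F^{2n}$
by $Z\mapsto Zx$. The operator $\Ad(x\theta):Z\mapsto-x\tp Zx^{-1}$
becomes $e\otimes e'\mapsto N(x)e'\otimes e$. Take an eigenbasis $(e_y)$
of $N(x)$ over $\overline F$. The line spanned by $e_y\otimes e_y$
contributes $1-y$. The plane spanned by $e_y\otimes e_{y'}$ and
$e_{y'}\otimes e_y$ contributes $1-yy'$ if $yy'\neq1$. On each of the
$n$ planes with $yy'=1$ the eigenvalues are $1$ and $-1$; these account
for $\Lie U_P$ and for the factor $2^n$.

The transfer factor for $(\Gt,H)$ equals $1$ \cite[1.11]{Wal10}. In view
of \eqref{eq:disc}, the definition of \cite[\S5.5]{KS} takes the
following form. The constant $c_0>0$ is fixed by the conventions on
measures, and its value will not matter.

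\begin{defn}
A function $f'\in\Cc(H)$ is a transfer of $f\in\Cc(\Gt)$ if
$S_P(f')=c_0\,S_P(f)$ for every separable $P\in\A$.
\end{defn}

\begin{lem}\label{lem:weyl}
If $f'$ is a transfer of $f$ and $\Psi:\A\to\C$ is locally constant,
then
\[
 \int_Hf'(h)\,\Psi(P_h)\,dh=c_0\int_{\Gt}f(x)\,\Psi(P_x)\,dx .
\]
\end{lem}

\begin{proof}
This is Weyl's integration formula on both sides. Elements with
inseparable polynomial form null sets, so it suffices to compare the
images in $\A$ of the measures $f'dh$ and $f\,dx$ near a separable $P$.

For $u\in U_P$ near $1$, let $P^u$ be the characteristic polynomial of
multiplication by $uz$ on $F[z]/(P)$. The roots of $P$ being distinct,
$u\mapsto P^u$ is a chart of $\A$ at $P$, and $U_{P^u}\simeq U_P$. If
$v$ stabilises $x$, then ${}^t(vx)=v^{-1}\tp x$, so $N(vx)=v^2N(x)$.
Hence $h\mapsto uh$ and $x\mapsto u^{1/2}x$ are equivariant bijections
from the fibres above $P$ onto the fibres above $P^u$. The maps
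\[
 (g,u)\mapsto g\,uh\,g^{-1},\qquad (g,u)\mapsto g\,u^{1/2}x\tp g ,
\]
with $g$ in $H/U_P$ or $G/U_P$, have Jacobians $|D(P^u)|$ and, by
\eqref{eq:disc}, $|2^nD(P^u)|\,|2|^{-n}$. So the two image measures are
$|D(P^u)|\,S_{P^u}(f')\,du$ and $|D(P^u)|\,S_{P^u}(f)\,du$.
\end{proof}

\subsection{Transfer of the Dirac measure}

\begin{prop}\label{prop:dirac}
There is $\lambda>0$ such that $J(\eta,f)=\lambda f'(1)$ whenever $f'$
is a transfer of $f$.
\end{prop}

\begin{proof}
On the open set $\A_0=\{P\in\A:P(-1)\ne0\}$, consider the regular
function
\[
 q(P)=\sum_{P(y)=0}\Bigl(\frac{y-1}{y+1}\Bigr)^2\in F,
\]
with roots counted with multiplicity. Let $\beta$ be the characteristic
function of a compact open neighbourhood of $(z-1)^{2n}$ in $\A_0$. We
apply Lemma~\ref{lem:weyl} to $\Psi_t=\beta\cdot\psi(t^2q)$.

\emph{The integral on $H$.} The Cayley transform is an analytic
isomorphism from $\{X\in\so:\det(1-X)\neq0\}$ onto
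$\{h\in H:P_h\in\A_0\}$. In this chart $q(P_h)=\Tr(X^2)$, and
$dh=j(X)\,dX$ with $j$ positive and locally constant. The function
$f'(h)\beta(P_h)$ has compact support in the chart. By
Lemma~\ref{lem:gauss}, for large $|t|$,
\begin{equation}\label{eq:H}
 |t|^d\int_Hf'(h)\,\Psi_t(P_h)\,dh=\varepsilon\,c_{\so}\,j(0)\,f'(1).
\end{equation}

\emph{The integral on $\Gt$.} The function $f_1(x)=f(x)\beta(P_x)$ lies
in $\Cc(\Omega)$. In the coordinates of Lemma~\ref{lem:coord} we have
$q(P_x)=\Tr(Y^2)$. Therefore
\[
 \int_{\Gt}f(x)\,\Psi_t(P_x)\,dx
 =\int_{G/\Sp}\int_{\spl}\varphi_g(Y)\,
 \psi\bigl(t^2\Tr(Y^2)\bigr)\,dY\,dg,
\]
where $\varphi_g(Y)=f_1(g(1+Y)w\tp g)\,|\det(1+Y)|^{-2n}$. This function
lies in $\Cc(\spl)$, and $\varphi_g(0)=f(gw\tp g)$. It vanishes unless
$gw\tp g$ is the alternating part of a point of the support of $f_1$. So
we may take $g$ in a fixed compact subset of $G$. Since $f_1$ is
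invariant under an open subgroup of $G$, only finitely many functions
$\varphi_g$ then occur. Lemma~\ref{lem:gauss} applies to all of them at
once: for large $|t|$,
\begin{equation}\label{eq:G}
 |t|^d\int_{\Gt}f(x)\,\Psi_t(P_x)\,dx=\varepsilon\,c_{\spl}\,J(\eta,f).
\end{equation}

Comparing \eqref{eq:H} and \eqref{eq:G} gives the result, with
$\lambda=c_{\so}\,j(0)/(c_0\,c_{\spl})>0$.
\end{proof}

\begin{rem}
Multiplying matching functions by $\psi$ of an invariant quadratic form
is a known device in the Jacquet--Rallis comparison; see \cite{BP21}.
Stationary phase and Weil's constants are applied to questions of
stability by Kazhdan and Polishchuk \cite{KP}, who extend a theorem of
Waldspurger. We do not know of an earlier use of a Gaussian to transfer
the Dirac measure.
\end{rem}

\subsection{Transfer of characters}

A Levi subgroup of $H$ has the form
$M=\GL_{n_1}(F)\times\dots\times\GL_{n_r}(F)\times H_m$. A \emph{packet}
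of $M$ is a set $\pi_1\otimes\dots\otimes\pi_r\otimes\Pi_0$, where the
$\pi_i$ are irreducible and tempered and $\Pi_0$ is one of the packets
of $H_m$ described below. We write $\Theta_\pi$ for the character of
$\pi$, and $\Theta_\Pi=\sum_{\pi\in\Pi}\Theta_\pi$.

\begin{thm}[{\cite[Theorems 1.5.1 and 2.2.1]{Art13}}]\label{thm:arthur}
\leavevmode
\begin{enumerate}
\item The tempered dual of $H_m$ is partitioned into finite packets
$\Pi_\phi$, indexed by the tempered parameters $\phi$ with values in
$\Sp_{2m}(\C)$. The character of a packet is stable. Parabolic induction
carries the character of a packet to the character of a packet. Every
packet is induced from a packet of discrete series of a Levi subgroup,
unique up to conjugacy.
\item Every $f\in\Cc(\Gt)$ has a transfer \cite{Ngo,Wal08}. If $f'$ is
any transfer of $f$ and $\tau\in\Irrs$ has parameter $\phi$, then
$\Tr\tau^+(f)=\Theta_{\Pi_\phi}(f')$.
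\item Let $\mathcal S_\phi$ be the component group of
$\operatorname{Cent}(\phi)/\{\pm1\}$, an elementary abelian $2$-group.
There is a bijection $\pi\mapsto\langle\cdot,\pi\rangle$ from $\Pi_\phi$
onto the characters of $\mathcal S_\phi$ with the following property.
For semisimple $s\in\operatorname{Cent}(\phi)$, the sum
$\Theta^s=\sum_{\pi\in\Pi_\phi}\langle s,\pi\rangle\Theta_\pi$ is the
transfer of the character of a packet of the endoscopic group of $H_m$
attached to $s$.
\end{enumerate}
\end{thm}

For the results that \cite{Art13} left pending, see
\cite{MW,AGIKMS,HD}.

We fix some notation for a Levi subgroup $M$. Let $X(M)$ be the compact
torus of unitary unramified characters of $M$. Let $\Gamma(M)$ be the
set of strongly regular conjugacy classes. If $T$ is a maximal torus
with split part $A_T$, we normalise measures so that $T/A_T$ and the
maximal compact subgroup of $A_T$ have volume $1$. We give $\Gamma(M)$
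the measure that is locally the Haar measure of the centraliser.

Let $O_\xi(\gamma)$ be the orbital integral of $\xi\in\Cc(M)$ and let
$\Phi_\pi(\gamma)$ be the character of $\pi$, both multiplied by
$|D^M(\gamma)|^{1/2}$, where $D^M$ is the Weyl discriminant. By
Harish-Chandra, they are locally constant on $\Gamma(M)$ and locally
bounded on each maximal torus, on which $O_\xi$ has relatively compact
support. Weyl's formula reads
$\Theta_\pi(\xi)=\int_{\Gamma(M)}O_\xi\,\Phi_\pi$.

\begin{thm}[\cite{Kaz}, {\cite[Theorem 5.1]{Art93}}]\label{thm:ell}
Let $\zeta\in\Cc(M)$ be supported in the strongly regular elliptic set.
On that set, $O_\zeta$ is a finite sum of functions
$\int_{X(M)}b(\chi)\,\Phi_{\pi\otimes\chi}\,d\chi$, with $\pi$
irreducible tempered and $b$ continuous.
\end{thm}

For a function $A$ on $\Gamma(M)$, let $A^{\st}(\gamma)$ be its mean over
the classes stably conjugate to $\gamma$. Stable conjugacy preserves the
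measures on tori, so $\int A^{\st}B=\int A\,B^{\st}$. The next lemma is
known (compare \cite{Art96}), and we prove it by the usual induction on
Levi subgroups.

\begin{lem}\label{lem:density}
If $\xi\in\Cc(M)$ and $\Theta_\Pi(\xi)=0$ for every packet $\Pi$ of $M$,
then $O_\xi^{\st}=0$.
\end{lem}

\begin{proof}
We first show that for $\pi\in\Pi$,
\begin{equation}\label{eq:mean}
 \Phi_\pi^{\st}=|\Pi|^{-1}\Phi_\Pi\quad\text{on elliptic classes,}
\end{equation}
where $\Phi_\Pi=\sum_{\pi'\in\Pi}\Phi_{\pi'}$. In a general linear group
stable conjugacy is conjugacy, so we may take $M=H_m$. By Fourier
inversion,
$\Theta_\pi=|\Pi|^{-1}\sum_{s\in\mathcal S_\phi}\langle s,\pi\rangle\Theta^s$,
and $\Theta^1=\Theta_\Pi$ is stable.

Let $s$ represent a non-trivial element of $\mathcal S_\phi$. Fix an
elliptic stable class, with centraliser $T$. On this class, by
Theorem~\ref{thm:arthur}(3), $\Theta^s$ is a linear combination of
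transfer factors $\Delta(\gamma_1,\cdot)$. The conjugacy classes in the
stable class form a torsor under
$\ker\bigl(H^1(F,T)\to H^1(F,\SO_{2m+1})\bigr)$. As $T$ is anisotropic,
the dual of this group is
$\widehat T^{\operatorname{Gal}(\overline F/F)}/\{\pm1\}$
\cite[\S1]{Kot86}. Each $\Delta(\gamma_1,\cdot)$ transforms by the
character defined by a conjugate of $s$ \cite{LS}. Since $s\ne\pm1$,
this character is non-trivial, and $\Theta^s$ has mean zero. This proves
\eqref{eq:mean}.

We now argue by induction on $\dim M$. Let $L$ be a proper Levi subgroup
of $M$, and let $\xi_L$ be the constant term of $\xi$ along a parabolic
subgroup with Levi factor $L$. We have
$\Theta_\pi(\xi_L)=\Theta_{\Ind\pi}(\xi)$. By
Theorem~\ref{thm:arthur}(1), $\xi_L$ satisfies the hypothesis of the
lemma, so $O_{\xi_L}^{\st}=0$. If $\gamma\in L$ is strongly regular in
$M$, then $O_\xi(\gamma)=O_{\xi_L}(\gamma)$. Moreover the classes stably
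conjugate to $\gamma$ in $L$ and in $M$ correspond bijectively, because
$H^1(F,L)\to H^1(F,M)$ is injective. Hence $O_\xi^{\st}$ vanishes off
the elliptic set.

By \eqref{eq:mean}, every irreducible tempered $\pi$, with packet $\Pi$,
now satisfies
\[
 \int O_\xi^{\st}\,\Phi_\pi=\int O_\xi^{\st}\,\Phi_\pi^{\st}
 =\frac1{|\Pi|}\int O_\xi^{\st}\,\Phi_\Pi
 =\frac{\Theta_\Pi(\xi)}{|\Pi|}=0 .
\]
Theorem~\ref{thm:ell} and Fubini's theorem give
$\int O_\xi^{\st}\,O_\zeta=0$ for every $\zeta$ supported in the
strongly regular elliptic set. So $O_\xi^{\st}$ vanishes on that set
too.
\end{proof}

\subsection{Transfer of the Plancherel formula}

Let $\E$ be the set of $H$-conjugacy classes of pairs $(M,\sigma)$, where
$\sigma$ is a discrete series representation of the Levi subgroup $M$.
Its \emph{components} are the images of the maps
$\chi\mapsto\sigma\otimes\chi$, $\chi\in X(M)$. We call $b:\E\to\C$ a
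\emph{Paley--Wiener function} if it vanishes outside finitely many
components and each function $\chi\mapsto b(\sigma\otimes\chi)$ is a
trigonometric polynomial. For $\xi\in\Cc(H)$, put
$\widehat\xi(\sigma)=\Theta_{\Ind\sigma}(\xi)$.

\begin{thm}[\cite{Wal03}; \cite{BDK}, {\cite[\S3]{Art93}}]\label{thm:pw}
\leavevmode
\begin{enumerate}
\item There is a positive measure $\mu$ on $\E$, finite on each
component, such that $\xi(1)=\int_\E\widehat\xi\,d\mu$ for all
$\xi\in\Cc(H)$. For almost every $\sigma$ the representation
$\Ind\sigma$ is irreducible, and this identifies $\mu$ with the
Plancherel measure of $H$.
\item The functions $\widehat\xi$, for $\xi\in\Cc(H)$, are exactly the
Paley--Wiener functions.
\end{enumerate}
\end{thm}

Part (2) comes from Arthur's form of the trace Paley--Wiener theorem,
which prescribes traces on virtual characters indexed by triples
$(M,\sigma,r)$, with $r$ in an $R$-group. The triples with $r=1$ form a
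union of components, namely $\E$, and one prescribes $0$ on the others.

For $(M,\sigma)\in\E$, let $\Sigma_\sigma$ be the packet of $M$ that
contains $\sigma$. Let $\tau_\sigma\in\Irrs$ correspond to the packet of
$H$ induced from $\Sigma_\sigma$. The map $\sigma\mapsto\tau_\sigma$ is
surjective, and its fibres are the sets $\Sigma_\sigma$.

\begin{defn}
The measure $m$ on $\Irrs$ is the image of
$|\Sigma_\sigma|^{-1}d\mu(\sigma)$ under $\sigma\mapsto\tau_\sigma$.
\end{defn}

For $b:\E\to\C$, put
$b^\natural(\sigma)=|\Sigma_\sigma|^{-1}\sum_{\sigma'\in\Sigma_\sigma}b(\sigma')$.

\begin{lem}\label{lem:average}
For every $f'\in\Cc(H)$ there is $f''\in\Cc(H)$ with the same stable
orbital integrals as $f'$ and with
$\widehat{f''}=(\widehat{f'})^\natural$.
\end{lem}

\begin{proof}
Unramified characters only involve the general linear factors of $M$, so
$\Sigma_{\sigma\otimes\chi}=\Sigma_\sigma\otimes\chi$. Hence
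$(\widehat{f'})^\natural$ is a Paley--Wiener function, and it equals
$\widehat{f''}$ for some $f''$. The functions $\widehat{f'}$ and
$\widehat{f''}$ have the same sum over each $\Sigma_\sigma$. Thus
$\Theta_\Pi(f'-f'')=0$ for every packet $\Pi$ of $H$, and
Lemma~\ref{lem:density} applies.
\end{proof}

The following consequence is not needed for the theorem. It shows that
$dm(\tau_\sigma)=d\mu(\sigma)$, as announced in the introduction. For
earlier treatments see \cite[9.3]{Sha90}, \cite{Mui}, \cite{Coh} and
\cite[\S9.1]{DG}.

\begin{cor}\label{cor:const}
The Plancherel measure is constant on packets. That is,
$\int b\,d\mu=\int b^\natural d\mu$ for every continuous, compactly
supported function $b$ on $\E$.
\end{cor}

\begin{proof}
In Lemma~\ref{lem:average}, $f'-f''$ is a transfer of $0$, so
$f'(1)=f''(1)$ by Proposition~\ref{prop:dirac}. This is the claim for
Paley--Wiener functions. On each component, these are uniformly dense in
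the continuous functions.
\end{proof}

\begin{thm}\label{thm:main}
There is $\lambda>0$ such that, for every $f\in\Cc(\Gt)$,
\[
 J(\eta,f)=\lambda\int_{\Irrs}\Tr\tau^+(f)\,dm(\tau),
\]
and the integral converges absolutely. In particular,
Conjecture~\ref{conj} holds.
\end{thm}

\begin{proof}
Let $f'$ be a transfer of $f$, and let $f''$ be given by
Lemma~\ref{lem:average}. Then $f''$ is also a transfer of $f$, and
Theorem~\ref{thm:arthur}(2) gives
$\widehat{f''}(\sigma)=|\Sigma_\sigma|^{-1}\Tr\tau_\sigma^+(f)$. By
Proposition~\ref{prop:dirac} and Theorem~\ref{thm:pw}(1),
\[
 J(\eta,f)=\lambda f''(1)
 =\lambda\int_\E\Tr\tau_\sigma^+(f)\,\frac{d\mu(\sigma)}{|\Sigma_\sigma|}
 =\lambda\int_{\Irrs}\Tr\tau^+(f)\,dm(\tau).
\]
The convergence is absolute because $\widehat{f''}$ is bounded and
supported on finitely many components.
\end{proof}

\begin{rem}\label{rem:mean}
The measure printed in \cite{Coh} lacks the factor
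$|\Sigma_\sigma|^{-1}$. Grouping the terms of the Plancherel formula by
packets, as is done there, produces this factor, and for $n\geq2$ it
cannot be dropped.

Indeed, let $\sigma$ be a discrete series representation of $H$, and
choose $f'$ such that $\widehat{f'}$ is the characteristic function of
$\{\sigma\}$. Every element of $\Cc(H)$ is a transfer
\cite[Corollary 2.1.2]{Art13}, so $f'$ is a transfer of some $f$. Then
$J(\eta,f)=\lambda\,\mu(\{\sigma\})\neq0$. By Corollary~\ref{cor:const},
the spectral integral without the factor equals
$|\Sigma_\sigma|\,\mu(\{\sigma\})$. Now $|\Sigma_\sigma|$ is $1$ for an
irreducible parameter and $2$ for a sum of two distinct irreducible
symplectic parameters. Both cases occur when $n\geq2$, so no single
constant would serve.
\end{rem}

\end{document}
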